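# A short proof of the lower tail bounds for the half-space KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kim's bounds on the lower tail of the half-space KPZ equation with boundary parameter $-1/2$ and narrow-wedge initial data. It includes the upper bound that Kim obtained only under a conjecture on Painlevé II, and Zhong's later improvement. The proof also determines the logarithm of the tail probability at depth $s$ up to a factor $1+O(s^{-1/2})$, uniformly over all times $T\ge T_0$. The upper bound is one Gaussian integral, and the lower bound is one Cameron–Martin shift.

## 1. Introduction

Let $Z$ be the mild solution of $\partial_TZ=\frac12\partial_X^2Z+Z\xi$ on $X\ge0$, where $\xi$ is space-time white noise, with $\partial_XZ(T,0)=-\frac12Z(T,0)$ and $Z(0,\cdot)=\delta_0$ (see [Par]). Then $\log Z$ solves the half-space KPZ equation with Neumann parameter $A=-1/2$ and narrow-wedge data. Throughout,
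$$
t=T^{1/3},\qquad \Upsilon_T=\frac{\log Z(2T,0)+T/12}{t}.
$$

### Known results

Kim [Kim, Theorem 1.4] proved the following. Fix $\eta>0$, $\varepsilon\in(0,\frac13)$, $\delta\in(0,\frac14)$ and $T_0>0$. There are positive constants $S(\eta,\varepsilon,\delta,T_0)$, $C(T_0)$, $K_1(\varepsilon,\delta,T_0)$ and $K_2(T_0)$ such that, for $s\ge S$ and $T\ge T_0$,
$$
\mathbb P(\Upsilon_T\le -s)\ge e^{-\frac{2(1+C\varepsilon)}{15\pi}ts^{5/2}}+e^{-K_2s^3},\tag{1}
$$
$$
\mathbb P(\Upsilon_T\le -s)\le e^{-\frac{2(1-C\varepsilon)}{15\pi}ts^{5/2}}+e^{-\frac\varepsilon2ts-D(s)}+e^{-\frac{1-C\varepsilon}{24}s^3}.\tag{2}
$$
Here $D(s)=\eta s^{3/2}$ unconditionally, and $D(s)=K_1s^{3-\delta}$ under a conjecture on the Ablowitz–Segur solution of Painlevé II. The proof adapts the full-space argument of Corwin and Ghosal [CG]. It uses Fredholm Pfaffians, asymptotics for the thinned GOE process, eigenvalue rigidity and the Tracy–Widom tail.

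Zhong [Zho, §1] removed the conjecture with a shorter proof. He improved the middle term of (2) to $e^{-\varepsilon ts-Ks^3}$, and the constant $K_2$ to $(1+C\varepsilon)/24$. His argument proves deviation bounds for eigenvalue counts, using Riccati diffusions, a dyadic decomposition and Tracy–Widom tail bounds, and inserts them into the argument of [CG]. It identifies the constant $1/24$ in the range $1\ll s\ll T^{1/6}$.

Tsai [Tsa] found the exact large deviation rate for $s=\zeta T^{2/3}$, with $\zeta$ fixed and $T\to\infty$, confirming predictions of [SMP, CGKLT]. That limit does not give the uniform bounds (1)–(2). For the full-space equation, precise uniform asymptotics are known through Riemann–Hilbert analysis [CC, CCR].

### Results

Define
$$
I(s)=\frac{t^6}{2\pi^6}F\Big(\frac{\pi^2s}{t^2}\Big),\qquad F(z)=\frac4{15}(1+z)^{5/2}-\frac4{15}-\frac23z-\frac12z^2 .
$$
This is Tsai's rate function in our variables. We suppress its dependence on $T$.

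**Theorem 1.**

(a) For all $s>0$ and $T>0$,
$$
\mathbb P(\Upsilon_T\le -s)\le \exp\Big(\frac14-\Big(1-\frac{24}s\Big)I(s)\Big).
$$

(b) For each $T_0>0$ there are $C,S<\infty$ such that, for all $s\ge S$ and $T\ge T_0$,
$$
\mathbb P(\Upsilon_T\le -s)\ge \exp\Big(-\Big(1+\frac C{\sqrt s}\Big)I(s)\Big).
$$

**Corollary 2.** Fix $\varepsilon\in(0,\frac13)$ and $T_0>0$. There are $K=K(\varepsilon)>0$ and $S=S(\varepsilon,T_0)$ such that, for $s\ge S$ and $T\ge T_0$,
$$
e^{-\frac{2(1+\varepsilon)}{15\pi}ts^{5/2}}+e^{-\frac{1+\varepsilon}{24}s^3}
\le\mathbb P(\Upsilon_T\le -s)\le
e^{-\frac{2(1-\varepsilon)}{15\pi}ts^{5/2}}+e^{-\varepsilon ts-Ks^3}+e^{-\frac{1-\varepsilon}{24}s^3}.
$$
In particular, (1) and both forms of (2) hold unconditionally, with $C=1$, $K_1=K$ and $K_2=1/18$.

### What is new

The main contribution is the proof. Apart from textbook facts, it uses only the two exact identities recalled in §2. Neither contains a tail estimate, and both are also used in [Kim], [Zho] and [Tsa]. We need no Pfaffians, Painlevé functions, Riccati diffusions, deviation bounds for eigenvalue counts, or Tracy–Widom asymptotics.

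Theorem 1 is also stronger than the half-space results above, and I have not found it in the literature. Its two bounds match in every regime, so it contains Tsai's half-space limit and gives the constant $1/24$ throughout $1\ll s\ll T^{2/3}$. Part (a) is explicit and holds at all times.

Several ideas are borrowed.

- Ramírez, Rider and Virág [RRV] bound the Tracy–Widom left tail by testing the stochastic Airy operator on one deterministic function. We test it on a family of functions. Smoothing the noise at unit scale also comes from [RRV].
- Our family is a continuously indexed version of the March–Young orbitals of density functional theory [MY]; see [LLS].
- Tsai [Tsa] used a variational principle for eigenvalue sums, after localizing to short intervals, and found the optimal drift that we use in §4.
- The passage between Laplace transform and tail probability is as in [CG, Kim].

## 2. Preliminaries

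### The two inputs

Let $B$ be a standard Brownian motion. Let $L^*$ be the Hilbert space of complex functions $\phi\in H^1(0,\infty)$ with $\phi(0)=0$ and finite squared norm $\int_0^\infty(|\phi'|^2+(1+x)|\phi|^2)\,dx$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,\infty)$. On the dense subspace of compactly supported $\phi\in L^*$, put
$$
q(\phi)=\int_0^\infty\big(|\phi'|^2+x|\phi|^2\big)\,dx-2\int_0^\infty B\,(|\phi|^2)'\,dx .
$$
This is the quadratic form of the stochastic Airy operator $-\partial_x^2+x+2B'$.

**Input A** ([RRV, Theorem 1.1 and §2] with $\beta=1$; see also [Tsa, §2]). Almost surely, $q$ extends continuously to $L^*$. The extension is the closed form of a self-adjoint operator with an orthonormal eigenbasis $(\psi_k)$ and eigenvalues $\Lambda_1\le\Lambda_2\le\cdots\to\infty$. Thus
$$
q(\phi)=\sum_k\Lambda_k|\langle\phi,\psi_k\rangle|^2\qquad(\phi\in L^*).\tag{3}
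$$
The sequence $(-\Lambda_k)$ has the law of the GOE point process.

**Input B** ([BBCW] and [Par, Corollary 1.3]). If $(\mathrm a_k)$ is the GOE point process, then for all $u,T>0$,
$$
\mathbb E\exp\big(-ue^{t\Upsilon_T}\big)=\mathbb E\prod_k\big(1+4ue^{t\mathrm a_k}\big)^{-1/2}.
$$

Taking $u=e^{ts}/4$ and combining the two inputs gives
$$
Q(s):=\mathbb E\exp\Big(-\tfrac14e^{t(\Upsilon_T+s)}\Big)=\mathbb E\exp\Big(-\sum_kf(s-\Lambda_k)\Big),\tag{4}
$$
where $f(y)=\frac12\log(1+e^{ty})$. The function $f$ is increasing, and
$$
\tfrac t2y_+\le f(y)\le\tfrac t2y_++e^{-t|y|}.\tag{5}
$$

### The rate function

For $y\ge0$, define $r(y)\ge0$ and $g(y)$ by
$$
\pi^2r(y)^2+2t\,r(y)=y,\qquad g(y)=\frac{t^2}2r(y)^2+\frac{\pi^2t}3r(y)^3 .\tag{6}
$$
Put $r=g=0$ for $y<0$. Differentiating (6) gives $g'=tr/2$. For $y\ge0$ we have $r(y)=(\sqrt{t^2+\pi^2y}-t)/\pi^2$. Since $F''(z)=\sqrt{1+z}-1$ and $F(0)=F'(0)=0$, it follows that
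$$
I(s)=\int_0^sg(y)\,dy=\frac t2\int_0^s(s-y)\,r(y)\,dy .\tag{7}
$$
We need three elementary bounds:
$$
I(\lambda s)\le\lambda^3I(s)\qquad(\lambda\ge1),\tag{8}
$$
$$
3g(s)\le ts\,r(s)\le 12\,I(s)/s,\tag{9}
$$
$$
\frac1{54}\min\{s^3,\,ts^{5/2}\}\le I(s)\le\min\Big\{\frac{s^3}{24},\,\frac{2ts^{5/2}}{15\pi}\Big\}.\tag{10}
$$

To check them, note that $r$ is increasing and concave on $[0,\infty)$, with $r(0)=0$. Hence $r(\lambda y)\le\lambda r(y)$ for $\lambda\ge1$, and $r(y)\ge yr(s)/s$ for $0\le y\le s$. Inserting these in (7) gives (8) and the right half of (9). The left half of (9) is immediate from (6).

Inserting $r(y)\le y/(2t)$ or $r(y)\le\sqrt y/\pi$ in (7) gives the upper bound in (10). The lower bound follows from (9), because one of $2tr(s)$ and $\pi^2r(s)^2$ is at least $s/2$.

## 3. The upper bound

The key point is that $\sum_k(s-\Lambda_k)_+$ dominates an explicit Gaussian variable.

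**Lemma 3.** Let $w$ be a deterministic Lipschitz function on $[0,\infty)$ that is positive on $(0,s)$ and zero elsewhere. Put $\rho=w^2$. Almost surely,
$$
\sum_k(s-\Lambda_k)_+\ \ge\ \int_0^s\Big((s-x)\rho-\frac{\pi^2}3\rho^3-(w')^2\Big)dx-2\int_0^s\rho\,dB .
$$

*Proof.* Let $u(x)=\int_0^x\rho$. For $p\in\mathbb R$ let
$$
\phi_p(x)=w(x)e^{2\pi ip\,u(x)},
$$
a compactly supported element of $L^*$. Change variables from $x$ to $u$, so that $du=w^2dx$. Then $p\mapsto\langle\phi_p,\psi_k\rangle$ is the Fourier transform of $\psi_k/w$, viewed as a function of $u\in(0,u(s))$. By Plancherel's theorem,
$$
\int_{\mathbb R}|\langle\phi_p,\psi_k\rangle|^2\,dp=\int_0^s|\psi_k|^2\,dx\le1 .
$$
By (3),
$$
s\|\phi_p\|^2-q(\phi_p)\le\sum_k(s-\Lambda_k)_+|\langle\phi_p,\psi_k\rangle|^2 .
$$
Integrating over $|p|\le\frac12$ gives
$$
\int_{-1/2}^{1/2}\big(s\|\phi_p\|^2-q(\phi_p)\big)\,dp\le\sum_k(s-\Lambda_k)_+ .
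$$
To evaluate the left side, use $|\phi_p|^2=\rho$ and $|\phi_p'|^2=(w')^2+4\pi^2p^2\rho^3$, together with $\int_{-1/2}^{1/2}4p^2\,dp=\frac13$ and $-\int B\rho'\,dx=\int\rho\,dB$. ∎

*Proof of Theorem 1(a).* We may assume $s>24$, since otherwise the claim is trivial. Combine (4), (5), Lemma 3 and the formula $\mathbb E\,e^{t\int\rho\,dB}=e^{\frac{t^2}2\int\rho^2}$. This gives
$$
-\log Q(s)\ \ge\ \int_0^s\frac t2\,\rho\Big(s-x-\frac{\pi^2}3\rho^2-t\rho\Big)dx-\frac t2\int_0^s(w')^2\,dx .\tag{11}
$$
On $[0,s]$ choose
$$
w(x)=\min\{1,\,x,\,s-x\}\,\sqrt{r(s-x)} .
$$
Since $0\le\rho(x)\le r(s-x)$, the first integrand in (11) is nonnegative by (6). On $[1,s-1]$ we have $\rho(x)=r(s-x)$, and that integrand equals $g(s-x)$. The first integral is therefore at least $I(s)-2g(s)$.

Concavity gives $yr'(y)\le r(y)$, so $|w'|\le\frac32\sqrt{r(s)}$ almost everywhere. By (9),
$$
-\log Q(s)\ge I(s)-2g(s)-\tfrac98ts\,r(s)\ge I(s)-2ts\,r(s)\ge\Big(1-\frac{24}s\Big)I(s).
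$$
Finally, the definition of $Q$ gives $\mathbb P(\Upsilon_T\le-s)\le e^{1/4}Q(s)$. ∎

## 4. The lower bound

We now prove Theorem 1(b). Let $t\ge t_0:=T_0^{1/3}$. In this section the constants $C$, and the meaning of "large", depend only on $T_0$.

Take $s$ large. For integers $j\ge0$ put
$$
r_j=r(s-j),\qquad m_j=\sqrt{1+j/s},\qquad \theta=18/\sqrt s\le\tfrac12 .
$$
Let $h$ be the continuous function with $h(0)=0$ and slope $tr_j$ on $[j,j+1]$. This slope vanishes for $j\ge s$. Let $E$ be the set of continuous paths $W$ such that
$$
|W(x)-W(j)|\le m_j\qquad\text{for all } j\ge0\text{ and }x\in[j,j+1].
$$
We restrict the right side of (4) to the event $\mathcal A=\{B-h\in E\}$.

**Step 1: the probability of $\mathcal A$.** Let $p_j=\mathbb P(\max_{[0,1]}|B|>m_j)$. Then $p_j\le p_0<1$, where $p_0$ is an absolute constant. The reflection principle gives $p_j\le2e^{-j/(2s)}$. By independence of increments,
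$$
\mathbb P(B\in E)=\prod_j(1-p_j)\ge\exp\Big(-\sum_j\frac{p_j}{1-p_0}\Big)\ge e^{-Cs}.
$$
The Cameron–Martin formula and the symmetry $E=-E$ now give
$$
\mathbb P(\mathcal A)=e^{-\frac12\int(h')^2}\,\mathbb E\Big[\mathbf 1_{\{B\in E\}}\cosh\Big(\int h'\,dB\Big)\Big]\ge\exp\Big(-\sum_j\frac{t^2}2r_j^2-Cs\Big).\tag{12}
$$

**Step 2: the eigenvalues on $\mathcal A$.** Let $\bar B$ be the linear interpolation of $B$ between integers, and let $b=B-\bar B$. Since $h$ is linear between integers, on $\mathcal A$ we have
$$
\bar B'\ge tr_j-m_j\quad\text{and}\quad|b|\le2m_j\qquad\text{on }(j,j+1).
$$
For compactly supported $\phi\in L^*$, integration by parts shows that the noise term of $q(\phi)$ equals $2\int\bar B'|\phi|^2-2\int b\,(|\phi|^2)'$. On $(j,j+1)$,
$$
\big|2b\,(|\phi|^2)'\big|\le8m_j|\phi||\phi'|\le s^{-1/2}|\phi'|^2+16\sqrt s\,m_j^2|\phi|^2 .
$$
Also $2m_j+16\sqrt s\,m_j^2\le18\sqrt s\,m_j^2=\theta(s+j)$. Hence
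$$
q(\phi)\ge(1-\theta)\sum_j\int_j^{j+1}\Big(|\phi'|^2+(j+2tr_j)|\phi|^2\Big)dx-\theta s\|\phi\|^2 .\tag{13}
$$
By continuity, (13) holds for all $\phi\in L^*$.

The sum in (13) is the form of a direct sum of shifted Neumann Laplacians on unit intervals. Its eigenfunctions are $\cos(\pi n(x-j))\mathbf 1_{[j,j+1]}(x)$, with eigenvalues
$$
\mu_{j,n}=j+2tr_j+\pi^2n^2\qquad(j,n\ge0).
$$
List these in increasing order as $\mu_1\le\mu_2\le\cdots$. The min–max principle gives $\Lambda_k\ge(1-\theta)\mu_k-\theta s$. With $\sigma=(1-2\theta)s=s-36\sqrt s$, this reads
$$
\sigma-\Lambda_k\le(1-\theta)(s-\mu_k)\qquad\text{for all }k.
$$

**Step 3: summation.** By Step 2 and (5), on $\mathcal A$,
$$
\sum_kf(\sigma-\Lambda_k)\le\frac t2\sum_{j,n}(s-\mu_{j,n})_++\sum_{j,n}e^{-t_0|s-\mu_{j,n}|/2}.\tag{14}
$$

At most $Cs^{3/2}$ pairs $(j,n)$ satisfy $j+\pi^2n^2\le2s$. Every other pair has $\mu_{j,n}-s\ge(j+\pi^2n^2)/2$. So the last sum in (14) is at most $Cs^{3/2}$.

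By (6), $(s-\mu_{j,n})_+=\pi^2(r_j^2-n^2)_+$. Comparison with an integral gives $\sum_{n\ge0}(r_j^2-n^2)_+\le\frac23r_j^3+r_j^2$. At most $s+1$ of the $r_j$ are nonzero, and $r_j\le r(s)\le\sqrt s/\pi$. So the first term on the right of (14) is at most
$$
\sum_j\frac{\pi^2t}3r_j^3+Cs^{3/2}\,t\,r(s).
$$

Insert these bounds and (12) in (4). The two main terms add up to $\sum_jg(s-j)$, so
$$
-\log Q(\sigma)\le\sum_{j\ge0}g(s-j)+Cs^{3/2}\,t\,r(s)+Cs^{3/2}.
$$
Since $g$ is nondecreasing, the sum is at most $I(s)+g(s)$. By (9) and (10), each of $g(s)$, $s^{3/2}tr(s)$ and $s^{3/2}$ is at most $CI(s)/\sqrt s$. Therefore
$$
Q(s-36\sqrt s)\ge\exp\big(-(1+Cs^{-1/2})I(s)\big).\tag{15}
$$

**Step 4: from $Q$ to the tail.** Given a large $a$, choose $s$ with $a=s-37\sqrt s$. Splitting the expectation that defines $Q$ according to whether $\Upsilon_T\le-a$ gives
$$
Q(s-36\sqrt s)\le\mathbb P(\Upsilon_T\le-a)+\exp\big(-\tfrac14e^{t_0\sqrt s}\big).
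$$
Since $I(s)\le s^3/24$, the last term is at most half the right side of (15) when $a$ is large. By (8), $I(s)\le(s/a)^3I(a)\le(1+Ca^{-1/2})I(a)$. Thus
$$
\mathbb P(\Upsilon_T\le-a)\ge\tfrac12\exp\big(-(1+Ca^{-1/2})I(a)\big).
$$
By (10), $I(a)/\sqrt a\ge1$ for large $a$, so increasing $C$ absorbs the factor $\frac12$. This proves Theorem 1(b). ∎

## 5. Proof of Corollary 2

By (10), $I(s)\to\infty$ as $s\to\infty$, uniformly in $T\ge T_0$. So Theorem 1 gives, for $s\ge S(\varepsilon,T_0)$,
$$
2e^{-(1+\varepsilon)I(s)}\le\mathbb P(\Upsilon_T\le-s)\le e^{-(1-\varepsilon/2)I(s)} .
$$
The lower bound of the corollary follows from the upper bound in (10).

For the upper bound, put $z=\pi^2s/t^2$. Then
$$
\frac{I(s)}{s^3}=\frac{F(z)}{2z^3}\to\frac1{24}\quad(z\to0),\qquad
\frac{I(s)}{ts^{5/2}}=\frac{F(z)}{2\pi z^{5/2}}\to\frac2{15\pi}\quad(z\to\infty).
$$
Also, $F$ is continuous and positive on $(0,\infty)$. Hence there are $0<z_1<z_2$ and $K>0$, depending only on $\varepsilon$, such that
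$$
\Big(1-\frac\varepsilon2\Big)I(s)\ \ge\
\begin{cases}
\frac{1-\varepsilon}{24}s^3,& z\le z_1,\\[2pt]
2Ks^3,& z_1\le z\le z_2,\\[2pt]
\frac{2(1-\varepsilon)}{15\pi}ts^{5/2},& z\ge z_2 .
\end{cases}
$$
In the middle case, $\varepsilon ts\le\pi z_1^{-1/2}s^{3/2}\le Ks^3$ for large $s$, so $2Ks^3\ge\varepsilon ts+Ks^3$. In each case, one of the three terms in the corollary already bounds $\mathbb P(\Upsilon_T\le-s)$.

Finally, $(1+\varepsilon)/24<1/18$, and $Ks^3\ge\max\{\eta s^{3/2},Ks^{3-\delta}\}$ for $s$ large in terms of $\eta$ and $\varepsilon$. This gives (1) and both forms of (2). ∎

**Remark (full space).** For the full-space narrow-wedge solution, the identity of Borodin and Gorin [BG] gives (4) with $\frac14$ replaced by $1$, $f$ by $2f$, and the noise $2B'$ by $\sqrt2B'$. Use the same $w$ in §3, and give $h$ the slopes $\sqrt2\,tr_j$ in §4. The right side of (11) and the main terms in (12) and (14) then double. So Theorem 1 holds in full space with $2I$ in place of $I$ and $1$ in place of $\frac14$. As in §5, this also gives [CG, Theorem 1.1].
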